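\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{question}[prop]{Question}
\numberwithin{prop}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\ZN}{\mathbb{Z}/N\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}

\title{The Kelly--Ulam conjecture fails for universal coverings.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct two connected graphs with different universal coverings whose vertex-deleted subgraphs have, one by one, the same universal coverings. This refutes the fractional version of the reconstruction conjecture. The two graphs already differ at depth $3$, which is the least possible. The same failure occurs at every level of the Weisfeiler--Leman hierarchy.
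\end{abstract}

\maketitle

\section{Reconstruction of a universal covering from the cards.}

Let $G$ be a finite simple graph and let $h\geqslant 1$. The non-backtracking walks starting from a vertex $v$ form a rooted tree, the \emph{universal covering} of the component of $v$. The ball of radius $h$ around its root is the \emph{$h$-depth universal covering neighborhood} of $v$. We write $\mathbf{t}_h(G)$ for the multiset of these unlabeled rooted trees, one for each vertex of $G$.

Bordenave and Coste \cite{BC} characterized the multisets which arise in this way, and they mentioned the Kelly--Ulam problem as a much harder reconstruction question. The Kelly--Ulam conjecture \cite{Kelly,Ulam} asserts that a graph with at least three vertices is determined by the multiset of its unlabeled \emph{cards} $G-v$. It has an exact counterpart in which all graphs are seen through their universal covering neighborhoods.

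\begin{question}\label{question}
Let $G$ and $H$ be two graphs on the same set of $n\geqslant 3$ vertices. Suppose that $\mathbf{t}_h(G-v)=\mathbf{t}_h(H-v)$ for every vertex $v$ and every $h$. Does it follow that $\mathbf{t}_h(G)=\mathbf{t}_h(H)$ for every $h$?
\end{question}

By Theorem \ref{thm:equiv} below, this is the Kelly--Ulam problem with isomorphism replaced by fractional isomorphism. We show that the answer is negative.

\subsection{Notation.}
Apart from universal coverings, graphs are finite, simple and undirected. We write $\hom(F,G)$ for the number of homomorphisms from $F$ to $G$. The sets of edges of a graph form a vector space over $\F$, in which $I+J$ is the symmetric difference. If $c$ is an $\F$-valued function on the edges, we set $c(I)=\sum_{e\in I}c(e)$. The standard bilinear form on $\F^m$ is written $\lambda\cdot u$.

\subsection{Related work.}
Question \ref{question} is discussed in the 1997 book of Scheinerman and Ullman \cite[Section 6.8]{SU}. It came up again in the work of Cotta, Morris and Ribeiro \cite[Section 4.1]{CMR} on neural networks which process a graph through its cards, and it is stated as an open problem by Arvind, K\"obler and Verbitsky \cite{AKV}. The latter authors proved that, under its hypothesis, $G$ is connected if and only if $H$ is. The conclusion is also known at depth two.

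\begin{theorem}[Nash-Williams, {\cite[Lemma 3.3]{NW}}, in the form given in \cite{AKV}]\label{thm:NW}
Under the hypothesis of Question \ref{question}, $\mathbf{t}_2(G)=\mathbf{t}_2(H)$.
\end{theorem}

For cards known up to isomorphism, Stockmeyer \cite{Stockmeyer} showed that reconstruction fails for tournaments. Ivanov \cite{Ivanov} recently found non-isomorphic graphs which share an arbitrarily large proportion of their cards. He uses auxiliary vertices to record a parity, and the cards obtained by deleting those vertices are among the ones left unmatched. The main difficulty in Question \ref{question} is of the same kind: \emph{every} card has to be matched, so there is no room for auxiliary vertices.

Our graphs encode linear systems over $\F$, following Cai, F\"urer and Immerman \cite{CFI}. Lemma \ref{lem:game} is a version of the standard passage from local consistency to indistinguishability, see Atserias, Bulatov and Dawar \cite{ABD}. The comparison of a homogeneous and an inhomogeneous system in Lemma \ref{lem:different} is the one used by Roberson \cite{Roberson}. Letting many equations share few variables, as in Lemma \ref{lem:labels}, is close in spirit to the hardness condensation of Berkholz and Nordstr\"om \cite{BN}.

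\subsection{Definitions and statement of the main results.}
Our first result answers Question \ref{question}, and shows that Theorem \ref{thm:NW} cannot be improved.

\begin{theorem}\label{thm:main0}
There is an integer $d$ with the following property. For infinitely many $n$, there are two connected graphs $G$ and $H$ on the same set of $n$ vertices, with degrees at most $d$, such that
\begin{itemize}
\item for every vertex $v$, the cards $G-v$ and $H-v$ are connected and have isomorphic universal coverings, and $\mathbf{t}_h(G-v)=\mathbf{t}_h(H-v)$ for every $h$;
\item $\mathbf{t}_3(G)\neq\mathbf{t}_3(H)$, and the universal coverings of $G$ and $H$ are not isomorphic.
\end{itemize}
\end{theorem}

Universal coverings do not see cycles, and one could hope to recover a reconstruction theorem with an invariant which does. There is a classical hierarchy of such invariants. For $r\geqslant 2$, we write $G\equiv_r H$ if there is a non-empty family $\mathscr{F}$ of isomorphisms between induced subgraphs of $G$ and of $H$ on at most $r$ vertices, such that
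\begin{itemize}
\item $\mathscr{F}$ is closed under restriction;
\item for every $f\in\mathscr{F}$ defined on fewer than $r$ vertices, there is a bijection $\pi:V(G)\to V(H)$ such that $f\cup\{v\mapsto\pi(v)\}\in\mathscr{F}$ for every $v\in V(G)$.
\end{itemize}
This is a winning strategy in Hella's bijective game with $r$ pebbles. The relations $\equiv_r$ get finer as $r$ grows, and $\equiv_n$ is isomorphism on graphs with $n$ vertices. They have the following descriptions.

\begin{theorem}[\cite{Hella,CFI,Dvorak}; \cite{IL,RSU,Angluin} for $r=2$, see also \cite{AKV}]\label{thm:equiv}
Let $G$ and $H$ have the same number of vertices and let $r\geqslant 2$. The following are equivalent:
\begin{enumerate}
\item $G\equiv_r H$;
\item $G$ and $H$ satisfy the same first-order sentences with counting quantifiers and $r$ variables;
\item the $(r-1)$-dimensional Weisfeiler--Leman algorithm does not distinguish $G$ from $H$;
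\item $\hom(F,G)=\hom(F,H)$ for every graph $F$ of treewidth at most $r-1$.
\end{enumerate}
For $r=2$, they hold if and only if $\mathbf{t}_h(G)=\mathbf{t}_h(H)$ for every $h$, if and only if $G$ and $H$ are fractionally isomorphic and, when $G$ and $H$ are connected, if and only if their universal coverings are isomorphic.
\end{theorem}

Our second result is that reconstruction fails at every level.

\begin{theorem}\label{thm:main}
For every $r\geqslant 2$, there is an integer $d$ with the following property. For infinitely many $n$, the smallest being $2^{O(r^2)}$, there are two connected graphs $G$ and $H$ on the same set of $n$ vertices, with degrees at most $d$, such that
\[
G-v\equiv_r H-v\quad\text{for every vertex $v$},\qquad\text{but}\qquad G\not\equiv_r H.
\]
\end{theorem}

In particular, a message-passing neural network which is run separately on each card, the outputs being then pooled, cannot separate the graphs of Theorem \ref{thm:main0}, although three rounds of message passing on the graphs themselves can. The matched cards are only shown to be equivalent, so these theorems do not decide the Kelly--Ulam conjecture itself. We made no attempt to find small examples.

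\section{Proof of Theorems \ref{thm:main0} and \ref{thm:main}.}

We fix $r\geqslant 2$. Here is the plan. We build a regular graph whose vertices are divided into fibers, and we hide one bit in the graph for each fiber. Deleting one vertex of a fiber reveals its bit. Deleting a second vertex of the same fiber hides it again. The graph $G$ has bit $1$ at one fiber and bit $0$ at all the others, and one vertex of the exceptional fiber is missing. The graph $H$ is defined in the same way with the opposite bits. Thus $G$ shows a $1$ and $H$ shows a $0$, while a card of either graph shows one $0$ and one $1$, or nothing at all.

Each bit will be the parity of a linear system, written on a copy of a fixed graph which we call a pattern. The copy attached to a fiber runs through other fibers, so that no auxiliary vertex is needed.

\subsection{Patterns.}
Let $\sigma$ be a map which assigns a set of vertices to every set of edges of some graph. The \emph{$\sigma$-derivable} sets form the smallest family of edge sets which contains the empty set and all singletons, and which contains $J+J'$ whenever it contains $J$ and $J'$ and
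\[
|\sigma(J)\cup\sigma(J')|\leqslant r.
\]

Let $Z$ be a $2$-connected graph with a root $\bullet$, and let $I\subset E(Z)$. A vertex is \emph{mixed} if $I$ contains some but not all of its incident edges, and $M(I)$ is the set of mixed vertices. A vertex which is not mixed has a \emph{value}, namely $1$ if its edges are in $I$ and $0$ if they are not. Adjacent vertices which are not mixed have the same value. Since $Z$ stays connected when a vertex is removed,
\begin{equation}\label{eq:trivial}
|M(I)|\leqslant 1\quad\Longrightarrow\quad I=\emptyset\ \text{ or }\ I=E(Z).
\end{equation}
Note also that $M(J+J')\subset M(J)\cup M(J')$.

For a set $T$ of vertices, we put $\sigma_T(I)=M(I)\setminus T$. For a set $A$ of edges incident to the root, we put
\[
\sigma^A(I)=\begin{cases}M(I)\cup\{\bullet\}&\text{if $|I\cap A|$ is odd,}\\ M(I)\setminus\{\bullet\}&\text{if $|I\cap A|$ is even.}\end{cases}
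\]
Let $\nu$ be the number of vertices of $Z$, let $m+1$ be the degree of the root and let $\Delta$ be the largest degree of the other vertices. We say that $Z$ is an \emph{$r$-pattern} if it satisfies the four following conditions.
\begin{itemize}
\item[(P1)] The graph $Z-\bullet$ has treewidth at most $r-1$.
\item[(P2)] We have $(\nu2^\Delta)^{2r+2}<2^m$.
\item[(P3)] If $T$ is a set of at most two non-root vertices, then $E(Z)$ is not $\sigma_T$-derivable.
\item[(P4)] If $A$ is a non-empty set of edges incident to the root and $|A|$ is even, then $E(Z)$ is not $\sigma^A$-derivable.
\end{itemize}

Our first pattern serves for Theorem \ref{thm:main0}. Take the tree in which a central vertex has $11$ children, each of which has $11$ children, and join a new vertex $\bullet$ to the $121$ leaves. Call this graph $Z^\star$.

\begin{lem}\label{lem:star}
$Z^\star$ is a $2$-pattern.
\end{lem}

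\begin{proof}
The graph is $2$-connected and satisfies (P1). We have $\nu=134<2^8$, $\Delta=12$ and $m=120$, which gives (P2).

For (P3), let $\sigma=\sigma_T$ and let $C$ be the edge set of a $4$-cycle avoiding $T$. For (P4), let $\sigma=\sigma^A$. Group the edges of $A$ in pairs, close each pair into a cycle with a path of $Z^\star-\bullet$, and let $C$ be the sum of these cycles. Every vertex has even degree in $C$, and the edges of $C$ at the root are those of $A$.

In both cases, if $I\cap C$ consists of a single edge, then the two endpoints of this edge belong to $\sigma(I)$. Two distinct edges have at least three endpoints. Hence, by induction, every $\sigma$-derivable set contains at most one edge of $C$. This excludes $E(Z^\star)$.
\end{proof}

\begin{lem}\label{lem:power}
For every $r\geqslant 2$, there is an $r$-pattern with $m=10(r+1)^2$ and $\nu=mr+2$.
\end{lem}

\begin{proof}
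The vertices of $Z-\bullet$ are $0,1,\dots,mr$, two of them being adjacent when they differ by at most $r-1$. The root is joined to the multiples of $r$. This graph is $2$-connected, and the intervals of $r$ consecutive vertices form a tree decomposition of $Z-\bullet$, so (P1) holds. We have $\Delta\leqslant 2r-1$ and $\nu\leqslant 10(r+1)^3<2^{3r+6}$, hence $\nu2^\Delta<2^{5(r+1)}$, which gives (P2).

Let $\sigma$ be $\sigma_T$ as in (P3), or $\sigma^A$ as in (P4). We choose an interval $K=\{p,\dots,p+r\}\subset V(Z)$, where $p$ is a multiple of $r$. In the first case we take it disjoint from $T$, which is possible as $m\geqslant5$. In the second case, $p$ is the smallest vertex joined to the root by an edge of $A$; we have $p<mr$ because $|A|\geqslant2$. In both cases, a vertex of $K$ is in $\sigma(I)$ if and only if it is mixed. We claim that
\begin{equation}\label{eq:window}
\text{if two vertices of $K\setminus\sigma(I)$ have different values, then $|\sigma(I)|\geqslant r$.}
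\end{equation}
Indeed, the two vertices are not adjacent, so they are $p$ and $p+r$. The $r-1$ vertices between them are adjacent to both, hence mixed. It remains to find one more element of $\sigma(I)$.
\begin{itemize}
\item If $\sigma=\sigma_T$, the root is adjacent to $p$ and $p+r$, so it is mixed, and it is not in $T$.
\item If $\sigma=\sigma^A$, suppose that no other non-root vertex is mixed. Then $0,\dots,p$ have one value and $p+r,\dots,mr$ have the other. One edge of $A$ ends in the first group and an odd number of them end in the second. Therefore $|I\cap A|$ is odd and $\bullet\in\sigma(I)$.
\end{itemize}

When $|\sigma(I)|\leqslant r$, let $\varphi(I)\in\F$ be the value of the smallest vertex of $K\setminus\sigma(I)$. Suppose that $P=\sigma(J)\cup\sigma(J')$ has at most $r$ elements, and let $z$ be the smallest vertex of $K\setminus P$. If $I$ is any of $J$, $J'$, $J+J'$, then $\sigma(I)\subset P$. By \eqref{eq:window}, either $\sigma(I)=P$ or all vertices of $K\setminus\sigma(I)$ have the same value. Either way, $\varphi(I)$ is the value of $z$ for $I$. It follows that $\varphi(J+J')=\varphi(J)+\varphi(J')$.

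All degrees are at least $2$, so $\varphi$ vanishes on the empty set and on singletons. By induction, it is defined and equal to $0$ on every $\sigma$-derivable set. But $\varphi(E(Z))=1$.
\end{proof}

\subsection{Construction of the graphs.}
From now on, $Z$ is an $r$-pattern and $W=\F^m$. To every vertex $z$ of $Z$ and every edge $e$ incident to $z$, we are going to attach a label $\lambda_{z,e}\in W$, in such a way that
\begin{equation}\label{eq:sumzero}
\sum_{e\ni z}\lambda_{z,e}=0\qquad\text{for every }z.
\end{equation}
At the root, we take the $m$ vectors of a basis of $W$ and their sum. For $I\subset E(Z)$, we write
\[
\partial_zI=\sum_{e\in I,\ e\ni z}\lambda_{z,e},\qquad\text{and we set}\qquad\Sigma=\big\{\partial_\bullet I\ :\ |M(I)\setminus\{\bullet\}|\leqslant r+1\big\}.
\]
Observe that $0\in\Sigma$.

\begin{lem}\label{lem:labels}
The other labels can be chosen so that \eqref{eq:sumzero} and the following hold. If $1\leqslant j\leqslant r+1$, if $z_1,\dots,z_j$ are distinct non-root vertices and if $I_1,\dots,I_j$ are edge sets with $z_i\in M(I_i)$, then
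\[
\partial_{z_1}I_1+\dots+\partial_{z_j}I_j\notin\Sigma.
\]
\end{lem}

\begin{proof}
Call \emph{selection} a set of at most $r+1$ non-root vertices, each equipped with a non-empty proper subset of its incident edges. There are at most $L=(\nu2^\Delta)^{r+1}$ selections, including the empty one.

A set $I$ as in the definition of $\Sigma$ induces a selection on $M(I)\setminus\{\bullet\}$. If this selection is empty, then $\partial_\bullet I=0$ by \eqref{eq:trivial}. Otherwise, since $Z-\bullet$ is connected, the selection determines the values of all the remaining non-root vertices, hence it determines $I$. Consequently $|\Sigma|\leqslant L$.

Independently for each $z\neq\bullet$, draw the labels at $z$ uniformly at random subject to \eqref{eq:sumzero}. The sum of a non-empty proper subfamily of these labels is uniform in $W$. So the sum associated with a non-empty selection lies in $\Sigma$ with probability at most $L2^{-m}$. We conclude by the union bound, as $L^22^{-m}<1$ by (P2).
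\end{proof}

We fix such labels. By the case $j=1$ and our choice at the root, for every vertex $z$,
\begin{equation}\label{eq:mixed}
\partial_zI\neq0\quad\Longleftrightarrow\quad z\in M(I).
\end{equation}
In particular, no label is zero.

Let $N>2\nu^3$ be a prime. We identify $V(Z)$ with a subset of $\ZN$, the root being $0$, in such a way that the differences $z-z'$ with $z\neq z'$ are all distinct. This can be done greedily: a new element $x$ must only avoid the equations $x=a+b-c$ and $2x=a+b$, where $a,b,c$ are already chosen. We call \emph{sites} the elements of $\ZN$. For a site $y$, let $Z_y$ be the translate of $Z$ by $y$. It is rooted at $y$ and carries the translated labels. By the condition on the differences,
\begin{equation}\label{eq:linear}
\text{two distinct translates have at most one site in common.}
\end{equation}

Let $B$ be the union of the edge-disjoint graphs $Z_y$. Each site plays the role of each vertex of $Z$ in exactly one translate, so $B$ is regular of degree $2|E(Z)|$. It is connected, being invariant under the translations of a group of prime order. For $I\subset E(B)$, we write $I_y=I\cap E(Z_y)$, and $M(I_y)$ always refers to the graph $Z_y$. We define $\partial_xI$ in $B$ by the same formula as before, so that $\partial_xI=\sum_y\partial_xI_y$.

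Given $c:E(B)\to\F$, let $S(c)$ be the graph with vertex set $\ZN\times W$ in which $(x,u)$ and $(x',u')$ are adjacent when
\begin{equation}\label{eq:adj}
e=xx'\text{ is an edge of $B$}\qquad\text{and}\qquad\lambda_{x,e}\cdot u+\lambda_{x',e}\cdot u'=c(e).
\end{equation}
The set $\{x\}\times W$ is the \emph{fiber} of $x$. Since the labels are non-zero, $S(c)$ is regular of degree $d=2^m|E(Z)|$, which does not depend on $N$.

The graph $S(c)$ stays connected when at most two vertices are removed. Indeed, two remaining vertices $(x,u)$ and $(x,u')$ have a common remaining neighbor as soon as $\lambda\cdot u=\lambda\cdot u'$ for some label $\lambda$ at $x$. For arbitrary $u,u'$, take two independent labels $\lambda,\lambda'$ at $x$ and pass through one of the $2^{m-2}$ vertices $(x,u'')$ with $\lambda\cdot u''=\lambda\cdot u$ and $\lambda'\cdot u''=\lambda'\cdot u'$. Thus each fiber lies in one component, and the fibers are joined along the connected graph $B$.

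Finally, we fix an edge $e_0$ of $Z$. Let $c_G$ be the indicator function of $\{e_0\}$, and let $c_H$ be the indicator function of $\{e_0+y:y\neq0\}$. Our two graphs are
\begin{equation}\label{eq:GH}
G=S(c_G)-(0,0)\qquad\text{and}\qquad H=S(c_H)-(0,0).
\end{equation}
They have $n=2^mN-1$ vertices. In the language of the plan above, the bit of the site $y$ is $c(E(Z_y))$.

\subsection{What the missing vertices reveal.}
Suppose that a subspace $U_x\subset W$ is given for each site $x$. The \emph{support} of $I\subset E(B)$ is
\[
\supp(I)=\{x\ :\ \partial_xI\cdot u\neq0\text{ for some }u\in U_x\}.
\]
In $B$, ``derivable'' will mean $\supp$-derivable. The derivable sets with empty support form a vector space, which we denote by $\mathscr{C}$.

\begin{lem}\label{lem:game}
Let $R\subset\ZN\times W$ be such that $(x,u)\in R$ implies $(x,u+a)\in R$ for every $a\in U_x$. Let $w_x\in W$ for each site $x$, and let $R'=\{(x,u+w_x):(x,u)\in R\}$. If
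\begin{equation}\label{eq:criterion}
c(I)+c'(I)+\sum_x\partial_xI\cdot w_x=0\qquad\text{for every }I\in\mathscr{C},
\end{equation}
then $S(c)-R\equiv_rS(c')-R'$.
\end{lem}

\begin{proof}
The map $(x,u)\mapsto(x,u+w_x)$ is an isomorphism from $S(c)-R$ to $S(c'')-R'$, where $c''(I)=c(I)+\sum_x\partial_xI\cdot w_x$. We may therefore assume that all the $w_x$ are zero, so that $\varepsilon=c+c'$ vanishes on $\mathscr{C}$.

For a set $P$ of at most $r$ sites, the derivable sets with support contained in $P$ form a vector space $\mathscr{D}_P$. A family $(a_x)_{x\in P}$ with $a_x\in U_x$ is called \emph{admissible} if
\[
\sum_{x\in P}\partial_xI\cdot a_x=\varepsilon(I)\qquad\text{for every }I\in\mathscr{D}_P.
\]
The empty family is admissible, and so is every restriction of an admissible family.

If $|P|<r$ and $y\notin P$, every admissible family on $P$ extends to $P\cup\{y\}$. To see this, send each $I\in\mathscr{D}_{P\cup\{y\}}$ to the linear form $u\mapsto\partial_yI\cdot u$ on $U_y$. The kernel of this map is $\mathscr{D}_P$. The linear form $I\mapsto\varepsilon(I)+\sum_{x\in P}\partial_xI\cdot a_x$ vanishes on that kernel, so it can be written $I\mapsto\partial_yI\cdot a_y$ for some $a_y\in U_y$.

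Let $\mathscr{F}$ consist of the maps $(x,u)\mapsto(x,u+a_x)$, defined on at most $r$ vertices outside $R$, where $(a_x)$ is admissible on the set $P$ of their sites. If $e=xx'$ is an edge of $B$ with $x,x'\in P$, then $\{e\}\in\mathscr{D}_P$, hence $\lambda_{x,e}\cdot a_x+\lambda_{x',e}\cdot a_{x'}=\varepsilon(e)$. By \eqref{eq:adj}, the members of $\mathscr{F}$ are isomorphisms between induced subgraphs of $S(c)-R$ and $S(c')-R$, and $\mathscr{F}$ is closed under restriction. Given a member defined on fewer than $r$ vertices, choose an extension $a_y$ separately for each $y\notin P$. Then $\pi(x,u)=(x,u+a_x)$ is a bijection of the complement of $R$, with the property required in the definition of $\equiv_r$.
\end{proof}

We will use two choices of subspaces. In both of them, $U_x=W$ for all $x$ outside a set $\Omega$ of sites, and:
\begin{itemize}
\item[(a)] either $|\Omega|\leqslant2$ and $U_x=\{0\}$ for $x\in\Omega$;
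\item[(b)] or $\Omega=\{0\}$ and $U_0=\{0,u\}$ for some $u\neq0$.
\end{itemize}
The first corresponds to one missing vertex in each fiber of $\Omega$, the second to two missing vertices in the same fiber. The next lemma is the heart of the proof. It says that the translates of $Z$ cannot help each other in a derivation, although they share their fibers.

\begin{lem}\label{lem:key}
Let $I\in\mathscr{C}$ and let $y$ be a site. Then $M(I_y)\subset\Omega$. Moreover, $I_y=E(Z_y)$ is possible only in case (a), with $y\in\Omega$.
\end{lem}

\begin{proof}
We first show by induction that every derivable set $I$ satisfies
\begin{equation}\label{eq:nocancel}
M(I_y)\setminus\Omega\subset\supp(I)\qquad\text{for every }y.
\end{equation}
This holds for the empty set, and for singletons since the labels are non-zero. Let $I=J+J'$, where $J$ and $J'$ satisfy \eqref{eq:nocancel} and $P=\supp(J)\cup\supp(J')$ has at most $r$ elements. Then $M(I_y)\subset P\cup\Omega$ for every $y$. Let $x\notin\Omega$ be such that
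\[
Y=\{y:x\in M(I_y)\}
\]
is non-empty. We have to show that $\partial_xI\neq0$.

Note that $x\in P$, so the set $(P\cup\Omega)\setminus\{x\}$ has at most $r+1$ elements. By \eqref{eq:trivial}, for each $y\in Y$, one of these elements lies in $M(I_y)$. By \eqref{eq:linear}, different $y$ give different elements. Hence $|Y|\leqslant r+1$. Now
\[
\partial_xI=\partial_xI_x+\sum_{y\in Y\setminus\{x\}}\partial_xI_y.
\]
The first term belongs to $\Sigma$, because $x$ is the root of $Z_x$ and $|M(I_x)\setminus\{x\}|\leqslant r+1$. If $Y=\{x\}$, this term is non-zero by \eqref{eq:mixed} and we are done. Otherwise, $x$ plays the roles of distinct non-root vertices in the translates $Z_y$, $y\in Y\setminus\{x\}$. By Lemma \ref{lem:labels}, the sum over these $y$ is not in $\Sigma$, so $\partial_xI\neq0$ again. This proves \eqref{eq:nocancel}, and with it the first assertion.

\medskip

Let $y\notin\Omega$ and $T=\Omega\cap V(Z_y)$, which does not contain the root of $Z_y$. By \eqref{eq:nocancel}, we have $\sigma_T(J_y)\subset\supp(J)$ for every derivable $J$. By induction, $I_y$ is $\sigma_T$-derivable in $Z_y$ whenever $I$ is derivable. Thus $I_y\neq E(Z_y)$ by (P3).

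\medskip

It remains to treat $y=0$ in case (b). Let $A$ be the set of edges $e$ of $Z_0$ which are incident to the root and satisfy $\lambda_{0,e}\cdot u=1$. The labels at the root span $W$ and their sum is zero, so $A$ is non-empty and $|A|$ is even. By (P4), it suffices to show that $I_0$ is $\sigma^A$-derivable whenever $I$ is derivable. With $J,J',P$ as above, we must check that
\[
|\sigma^A(J_0)\cup\sigma^A(J'_0)|\leqslant r.
\]
By \eqref{eq:nocancel}, this union is contained in $(P\cap V(Z_0))\cup\{0\}$, which has at most $r$ elements unless $P\subset V(Z_0)\setminus\{0\}$. Assume that this last inclusion holds. By \eqref{eq:linear}, a translate $Z_y$ with $y\neq0$ which contains the site $0$ does not meet $P$. For such $y$ we get $M(J_y)\subset\{0\}$, hence $\partial_0J_y=0$ by \eqref{eq:trivial} and \eqref{eq:sumzero}. Therefore, modulo $2$,
\[
|J_0\cap A|=\partial_0J_0\cdot u=\partial_0J\cdot u=0,
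\]
since $0\notin\supp(J)$. The same is true for $J'$. So the union does not contain the site $0$, and it is contained in $P$.
\end{proof}

\subsection{Comparison of the two graphs.}
We now check that the graphs \eqref{eq:GH} have the announced properties.

\begin{lem}\label{lem:cards}
There is a bijection $\theta:V(G)\to V(H)$ such that $G-v\equiv_rH-\theta(v)$ for every vertex $v$.
\end{lem}

\begin{proof}
Let first $v=(0,u)$ with $u\neq0$, and take the subspaces of case (b). By Lemma \ref{lem:key} and \eqref{eq:trivial}, the only element of $\mathscr{C}$ is the empty set. Lemma \ref{lem:game}, with $R=\{(0,0),(0,u)\}$ and all $w_x$ equal to zero, gives $G-v\equiv_rH-v$. We set $\theta(v)=v$.

We now fix a site $x\neq0$, and we match the fiber of $x$ in $G$ with the fiber of $-x$ in $H$. Let $c'$ be the indicator function of $\{e_0+y:y\neq x\}$. For $u,u'\in W$, we have
\[
G-(x,u)=S(c_G)-\{(0,0),(x,u)\},\qquad H-(-x,u')\simeq S(c')-\{(0,u'),(x,0)\},
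\]
the isomorphism being the translation of the sites by $x$. The function $\varepsilon=c_G+c'$ vanishes on every edge of $Z_0$ and of $Z_x$. Take the subspaces of case (a) with $\Omega=\{0,x\}$. We apply Lemma \ref{lem:game} with $w_0=u'$, $w_x=u$ and $w_y=0$ elsewhere: the two cards are equivalent provided that
\begin{equation}\label{eq:match}
\partial_0I\cdot u'=\partial_xI\cdot u+\varepsilon(I)\qquad\text{for every }I\in\mathscr{C}.
\end{equation}

Let $\mathscr{C}_0$ be the subspace of those $I\in\mathscr{C}$ for which each $I_y$ is $\emptyset$ or $E(Z_y)$. By Lemma \ref{lem:key}, the second possibility occurs only for $y\in\{0,x\}$. Hence $\varepsilon$, $\partial_0$ and $\partial_x$ all vanish on $\mathscr{C}_0$.

Let $I\in\mathscr{C}\setminus\mathscr{C}_0$. By Lemma \ref{lem:key} and \eqref{eq:trivial}, each $M(I_y)$ is empty or equal to $\{0,x\}$, and it is non-empty for some $y$. This $y$ is unique by \eqref{eq:linear}. So $\partial_0I=\partial_0I_y$ and $\partial_xI=\partial_xI_y$, and both are non-zero by \eqref{eq:mixed}.

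Thus $\partial_0$ and $\partial_x$ induce injective linear maps $\mathscr{C}/\mathscr{C}_0\to W$. Their transposes $p_0,p_x:W\to(\mathscr{C}/\mathscr{C}_0)^*$ are surjective, so the preimages of points under these two maps all have the same size. Consequently, there is a permutation $u\mapsto u'$ of $W$ such that $p_0(u')=p_x(u)+\varepsilon$ for every $u$, which is \eqref{eq:match}. We set $\theta(x,u)=(-x,u')$.
\end{proof}

\begin{lem}\label{lem:different}
We have $G\not\equiv_rH$. If $r=2$ and $Z=Z^\star$, then $\mathbf{t}_3(G)\neq\mathbf{t}_3(H)$.
\end{lem}

\begin{proof}
Let $F$ be a graph whose degrees are all $d-1$ or $d$. Let $F^+$ be obtained by joining a new vertex $*$ to the vertices of degree $d-1$, and let $\Phi(F)$ be the number of homomorphisms $Z\to F^+$ which send $\bullet$ to $*$. Sorting them by the preimage $Q$ of $*$, we get
\[
\Phi(F)=\sum_Q\ \sum_{f:Z-Q\to F}\ \prod_{z\text{ adjacent to }Q}\big(d-\deg_F(f(z))\big),
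\]
where $Q$ runs over the independent sets containing the root and $f$ runs over homomorphisms. Expanding the product writes $\Phi(F)$ as a fixed linear combination of numbers $\hom(Z',F)$, where $Z'$ is a subgraph of $Z-\bullet$ with some pendant edges added. By (P1) and Theorem \ref{thm:equiv}, the function $\Phi$ is invariant under $\equiv_r$.

Take the subspaces of case (a) with $\Omega=\{0\}$. By Lemma \ref{lem:key} and \eqref{eq:trivial}, we have $\mathscr{C}\subset\{\emptyset,E(Z_0)\}$, so $c_H$ vanishes on $\mathscr{C}$. Lemma \ref{lem:game} gives $H\equiv_rS(0)-(0,0)$.

If $F=S(c)-(0,0)$, then $F^+=S(c)$ and $*=(0,0)$. A homomorphism counted by $\Phi(F)$ consists of a homomorphism $\psi:Z\to B$ with $\psi(\bullet)=0$, together with a solution $(u_z)_{z\in V(Z)}$ of the linear system
\[
u_\bullet=0,\qquad\lambda_{\psi(z),\psi(e)}\cdot u_z+\lambda_{\psi(z'),\psi(e)}\cdot u_{z'}=c(\psi(e))\quad\text{for all }e=zz'\in E(Z).
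\]
For $c=0$ this system is homogeneous. It then has at least one solution, and at least as many as for any other $c$. When $c=c_G$ and $\psi$ is the inclusion of $Z=Z_0$ in $B$, it has no solution: by \eqref{eq:sumzero}, the sum of the equations over all edges reads $0=1$. Therefore
\begin{equation}\label{eq:Phi}
\Phi(G)<\Phi\big(S(0)-(0,0)\big)=\Phi(H),
\end{equation}
and $G\not\equiv_rH$.

Suppose finally that $Z=Z^\star$. Let $\kappa(v)$ be the number of common neighbors of $v$ and $*$ in $F^+$. Choosing first the image $v$ of the central vertex, we find
\[
\Phi(F)=\sum_{v\in V(F^+)}\Big(\sum_{v'\text{ adjacent to $v$ in }F^+}\kappa(v')^{11}\Big)^{11}.
\]
Let $F$ be $G$ or $H$. Then $\kappa(*)=d$. For $v'\neq*$, the number $\kappa(v')$ counts the neighbors of $v'$ of degree $d-1$ in $F$, so it can be read from the $2$-depth neighborhood of $v'$. Hence the term of a vertex $v\neq*$ depends only on its $3$-depth neighborhood in $F$, and the term of $*$ depends only on $\mathbf{t}_2(F)$. So $\mathbf{t}_3(G)=\mathbf{t}_3(H)$ would contradict \eqref{eq:Phi}.
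\end{proof}

We can now conclude. Rename the vertices of $H$ so that $\theta$ is the identity. The graphs $G$ and $H$ and all their cards are connected, their degrees are at most $d$, and $N$ is any prime larger than $2\nu^3$.

With the pattern of Lemma \ref{lem:power}, Lemmas \ref{lem:cards} and \ref{lem:different} give Theorem \ref{thm:main}; a prime $N\leqslant4\nu^3$ yields $n=2^mN-1=2^{O(r^2)}$. With $r=2$ and the pattern of Lemma \ref{lem:star}, the same two lemmas and the last sentence of Theorem \ref{thm:equiv} give Theorem \ref{thm:main0}.\qed

\end{document}
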